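\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[boxed,linesnumbered]{algorithm2e}

\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{observation}[definition]{Observation}
\newtheorem{assumption}[definition]{Assumption}

\newcommand{\e}{\epsilon}

\title{Stable states of perturbed Markov chains, one state at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A state of a perturbed finite Markov chain is stable if its stationary weight can be kept away from zero while the perturbation parameter tends to zero. Betz and Le Roux proved that stable states exist, and can be found in cubic time, whenever the products of the off-diagonal transition maps are pairwise big-$O$ comparable. The chains may be reducible, and the maps may be discontinuous and have zeros. We give a short proof of this theorem that uses only the balance equations. It repeats a single step, the elimination of a state from which a largest transition starts. One lemma says that the step does not affect the stability of the other states, and a second lemma decides the stability of the eliminated state. The resulting algorithm only multiplies and compares.
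\end{abstract}

\section{Introduction}

Stochastic stability was introduced by Foster and Young~\cite{FY90} to single out the long-run outcomes of an evolutionary process that is subject to small noise. For finite Markov chains, it asks which states keep a non-negligible stationary weight as the noise disappears. We work with the general definition of Betz and Le Roux~\cite{BL15}.

\begin{definition}[Perturbation and stability]\label{def:stable}
Let $I\subseteq(0,\infty)$ have $0$ as a limit point. A perturbation is a family $p=(p_\e)_{\e\in I}$ of stochastic matrices over one finite, non-empty set $S$. A state $u\in S$ is stable if one can choose a stationary distribution $\mu_\e$ of each $p_\e$ so that $\liminf_{\e\to0}\mu_\e(u)>0$.
\end{definition}

\noindent No regularity in $\e$ is required. In particular, $p_\e$ may have several closed classes, and these may keep changing as $\e$ tends to $0$. Our purpose is a simple proof of the main result of~\cite{BL15}, stated below.

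\begin{theorem}[Betz and Le Roux]\label{thm:main}
Let $p$ be a perturbation with $n$ states, and let $G$ be the set of the finite products of the maps $\e\mapsto p_\e(u,v)$ with $u\neq v$. Suppose that any $f,g\in G$ satisfy $f\in O(g)$ or $g\in O(f)$ as $\e\to0$. Then the set of the stable states of $p$ is non-empty, and it can be computed in $O(n^3)$ steps.
\end{theorem}

\noindent As in~\cite{BL15}, the input consists of the orders of magnitude of the transition maps, and multiplying or comparing two orders of magnitude counts as one step. A division is also allowed there, but we will not need it.

\subsection{Related works and comparisons}

In 1993 Young~\cite{Young93} described the stable states of irreducible perturbations whose transition maps behave like $c\e^\alpha$, by means of the Markov chain tree theorem. Finer asymptotics of irreducible chains were obtained later, for instance in~\cite{BL14,LX15,SS16}.

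In 2015 Betz and Le Roux~\cite{BL15} proved Theorem~\ref{thm:main}, and theirs is the only earlier proof of the full statement that we know. It alternates three transformations, which rescale time, collapse a class of states, and delete the transient states. Their analysis uses hitting-time estimates, a comparison between chains with equivalent transition maps, and inductions on the number of maps that have zeros. The algorithm combines those of Tarjan and Dijkstra over a semiring with an ordered division. The same paper gives a shorter argument by spanning trees, which proves existence only when each map is positive or identically zero. For maps with zeros, it decides stability in $O(n^5)$ under further effectivity assumptions.

Our ingredients are classical. Eliminating one state at a time is the state reduction of Grassmann, Taksar and Heyman~\cite{GTH85} and Sheskin~\cite{Sheskin85}. Silvestrov and Silvestrov~\cite{SS16} use such a reduction for perturbed processes, and Monthus and Garel~\cite{MG08} always eliminate the state with the highest exit rate, in a renormalization scheme for disordered systems. Benek Gursoy, Kirkland, Mason and Sergeev~\cite{GKMS15} run state reduction over semifields, tropical ones included, and so compute the spanning-tree vector in cubic time. This does not cover Theorem~\ref{thm:main}: maps with zeros have no inverse, and the spanning-tree vector is zero as soon as there are two closed classes. We also use the equality of the two flows across a cut (see, \textit{e.g.},~\cite{Kelly79}), and we take from~\cite{BL15} the idea of computing with orders of magnitude.

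Our contribution is a way of combining these ingredients under which reducibility and zeros cost almost nothing. It simplifies~\cite{BL15} in four respects.
\begin{enumerate}
\item There is one transformation, given by an explicit formula. It is exact, so no hitting time is estimated and no chain is approximated.
\item The pivot is a largest transition map, so near $0$ it vanishes only where all the others do. This is all that we need to say about zeros, and closed classes play no role.
\item We clear denominators, as in division-free Gaussian elimination. Thus the comparability assumption is inherited at once, and no division of maps has to be defined.
\item One inequality across a cut replaces back substitution. The algorithm has no subroutine, and its cost is $n-1$ rounds of $O(n^2)$ steps.
\end{enumerate}

\noindent Sections~\ref{sect:nota} and~\ref{sect:rates} fix the setting; Section~\ref{sect:exist} gives the existence of stable states; Section~\ref{sect:algo} computes them; Section~\ref{sect:disc} comments on the algorithm. Appendix~\ref{sect:proofs} contains all the proofs, which invoke none of the results above.

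\subsection{Notations}\label{sect:nota}

\begin{itemize}
\item For $f,g:I\to[0,\infty)$ we write $f\precsim g$ if there is a constant $C$ such that $f(\e)\leq Cg(\e)$ for all small enough $\e\in I$. We write $f\cong g$ if $f\precsim g$ and $g\precsim f$. Both relations are compatible with sums and products.
\item An arc of a set $S$ is an ordered pair of distinct elements of $S$.
\item The mass of a vector $\mu\in[0,\infty)^S$ is $\mu(S):=\sum_{u\in S}\mu(u)$.
\item The argument $\e$ is usually omitted.
\end{itemize}

\subsection{Towards an inductive setting}\label{sect:rates}

From now on a perturbation $p$ is fixed, $G$ is as in Theorem~\ref{thm:main}, and the hypothesis of that theorem is in force.

\begin{assumption}\label{assum}
Any two elements of $G$ are $\precsim$-comparable.
\end{assumption}

\noindent Eliminating a state will create sums as well as products, so let $R$ be the set of the non-empty finite sums of elements of $G$. It is closed under addition and multiplication.

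\begin{observation}\label{obs:sums}
Every element of $R$ is $\cong$-equivalent to an element of $G$, and any two elements of $R$ are $\precsim$-comparable. A non-empty finite sum of elements of $R$ is $\cong$-equivalent to a $\precsim$-greatest term.
\end{observation}

\noindent Stationarity can be expressed without the diagonal of the matrix. This lets us drop the requirement that rows sum to $1$.

\begin{definition}[Rate system]\label{def:rates}
A rate system $q$ on a finite, non-empty set $S$ assigns a map $q(u,v)\in R$ to each arc of $S$; we set $q(u,u):=0$. For a given $\e$, a vector $\mu\in[0,\infty)^S$ is balanced if
\[
D_u(\mu):=\sum_{v\in S}\big(\mu(u)q(u,v)-\mu(v)q(v,u)\big)=0\qquad\text{for all }u\in S,
\]
and $w(u)$ is the maximum of $\mu(u)$ over the balanced vectors of mass at most $1$. A state $u$ is stable for $q$ if $\liminf_{\e\to0}w(u)>0$.
\end{definition}

\noindent The maximum exists, since it is taken over a compact set that contains the zero vector. The off-diagonal entries of $p$ form a rate system with $D_u(\mu)=\mu(u)-(\mu p)(u)$. Its balanced vectors are the non-negative multiples of the stationary distributions, so $w(u)$ is the largest weight that a stationary distribution gives to $u$. Hence Definitions~\ref{def:stable} and~\ref{def:rates} yield the same stable states for $p$, and it suffices to prove Theorem~\ref{thm:main} for rate systems.

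\section{Existence of stable states}\label{sect:exist}

This section removes one state from a rate system without changing the stability of the others. The state is chosen by looking at the largest rates.

\subsection{Heavy arcs}

\begin{definition}[Heavy arc]
An arc $(x,y)$ of a rate system $q$ is heavy if $q(u,v)\precsim q(x,y)$ for every arc $(u,v)$.
\end{definition}

\noindent By Observation~\ref{obs:sums}, every rate system with at least two states has a heavy arc. Its rate may have zeros, and may even be identically zero. Observation~\ref{obs:heavy} below shows why this is harmless.

\begin{observation}\label{obs:heavy}
Let $(x,y)$ be heavy. There is a constant $C\geq1$ such that for all small enough $\e$,
\[
\sum_{u,v\in S}q(u,v)\leq C\,q(x,y).
\]
If $q(x,y)=0$ at such an $\e$, then all the rates are $0$ there, and $w(u)=1$ for all $u\in S$.
\end{observation}

\subsection{State elimination}

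\begin{definition}[Elimination]\label{def:elim}
Let $(x,y)$ be a heavy arc of a rate system $q$ on $S$. Let $S':=S\setminus\{x\}$ and $s:=\sum_{v\in S'}q(x,v)$. Eliminating $x$ yields the rate system $q'$ that is defined on the arcs of $S'$ by
\begin{equation}\label{eq:elim}
q'(u,v):=s\,q(u,v)+q(u,x)\,q(x,v).
\end{equation}
The quantities $D$ and $w$ that relate to $q'$ are written $D'$ and $w'$.
\end{definition}

\noindent Formula~\eqref{eq:elim} is the usual state reduction multiplied by $s$, and its values lie in $R$. Because a heavy arc leaves $x$, the other states keep at least a fixed fraction of the mass wherever the pivot is positive. This is the reason for Lemma~\ref{lem:elim} below.

\begin{lemma}\label{lem:elim}
In Definition~\ref{def:elim}, $w(u)\cong w'(u)$ for all $u\in S'$. In particular, a state of $S'$ is stable for $q$ iff it is stable for $q'$.
\end{lemma}

\noindent For example, let $I:=(0,1]$ and $h(\e):=\frac{1+\cos(1/\e)}{2}$. Consider the perturbation on $\{a,b,c\}$ whose non-zero off-diagonal maps are
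\[
p(a,b)=h,\qquad p(b,a)=h/2,\qquad p(b,c)=h^2/2,\qquad p(c,b)=h.
\]
It satisfies Assumption~\ref{assum}, and it is reducible for arbitrarily small $\e$. The arc $(a,b)$ is heavy, and eliminating $a$ gives the rates $h^3/2$ on $(b,c)$ and $h^2$ on $(c,b)$. Now only $(c,b)$ is heavy. Eliminating $c$ leaves $b$ alone, so $b$ is stable.

The same reasoning applies in general, and gives the first half of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:exist}
Every rate system has a stable state.
\end{theorem}

\section{Abstract and cubic algorithm}\label{sect:algo}

To list all the stable states, it remains to decide whether the eliminated state is one of them. Lemma~\ref{lem:back} below does so without computing any weight. Informally, if a stable state sends a heavy flow into the set of the other stable states, a heavy flow must also leave that set, and it can only go back to the sender.

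\begin{lemma}\label{lem:back}
Let $(x,y)$ be a heavy arc of a rate system. Then $x$ is stable iff there is a stable state $u\neq x$ such that $(u,x)$ is heavy.
\end{lemma}

\noindent In the example, $c$ is not stable, since $(b,c)$ is not heavy in the two-state system. On the other hand $(b,a)$ is heavy in the original system, so the stable states are $a$ and $b$.

\subsection{Abstractions}

The order of magnitude of $f\in R$ is its $\cong$-class, written $[f]$. By Observation~\ref{obs:sums}, these are just the classes of the elements of $G$, they are linearly ordered by $\precsim$, and
\[
[f+g]=\max([f],[g]).
\]
They are multiplied by $[f]\cdot[g]:=[fg]$. Given a rate system $q$, let $[q]$ label each arc $(u,v)$ with $[q(u,v)]$. The heavy arcs are those with the greatest label $M$, and in Definition~\ref{def:elim} we have $[s]=M$. Therefore
\begin{equation}\label{eq:abs}
[q'(u,v)]=\max\big(M\cdot[q(u,v)],\ [q(u,x)]\cdot[q(x,v)]\big).
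\end{equation}
So $[q']$ can be computed from $[q]$, without knowing the rates themselves.

\subsection{The algorithm}

Algorithm~\ref{algo} applies Lemma~\ref{lem:elim} on the way down the recursion and Lemma~\ref{lem:back} on the way up. The case where $M$ is the class of the zero map needs no special treatment: all the arcs are then heavy, and all the states are returned.

\begin{algorithm}[ht]
\SetKwProg{Fn}{Function}{}{end}
\SetKwFunction{Stable}{Stable}
\Fn{\Stable{$S,Q$}}{
\lIf{$|S|=1$}{\KwRet{$S$}}
choose an arc $(x,y)$ of $S$ whose label $M:=Q(x,y)$ is greatest\;
$S'\leftarrow S\setminus\{x\}$\;
\ForEach{arc $(u,v)$ of $S'$}{
$Q'(u,v)\leftarrow\max\big(M\cdot Q(u,v),\ Q(u,x)\cdot Q(x,v)\big)$\;
}
$B\leftarrow$ \Stable{$S',Q'$}\;
\lIf{$Q(u,x)=M$ for some $u\in B$}{\KwRet{$B\cup\{x\}$}}
\KwRet{$B$}\;
}
\caption{The stable states}\label{algo}
\end{algorithm}

Theorem~\ref{thm:algo} below is the second half of Theorem~\ref{thm:main}.

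\begin{theorem}\label{thm:algo}
Let $q$ be a rate system on a set $S$ of $n$ states. On input $(S,[q])$, Algorithm~\ref{algo} returns the set of the stable states of $q$ in $O(n^3)$ steps.
\end{theorem}

\section{Discussion}\label{sect:disc}

The two remarks of this section are not needed for Theorem~\ref{thm:main}.

\subsection{Monomial maps}

Suppose that $p(u,v)\cong\e^{r(u,v)}$ with $r(u,v)\in[0,\infty]$, where $\e^\infty:=0$. Under~\eqref{eq:abs} the exponents may double at each round, but this growth is easy to avoid. If the pivot has $r(x,y)=\infty$, all the remaining states are stable. Otherwise we may subtract $r(x,y)$ from all the new exponents, because a common shift changes none of the later comparisons. The update becomes
\[
r'(u,v)=\min\big(r(u,v),\ r(u,x)+r(x,v)-r(x,y)\big).
\]
The exponents stay non-negative, since $r(x,y)$ is the least of them. By induction, the current $r(u,v)$ is at most the length of a shortest input path from $u$ to $v$ whose inner states have all been eliminated, and it is infinite if that length is. So no finite exponent exceeds $n-1$ times the largest finite exponent of the input.

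\subsection{Time scales}

The algorithm of~\cite{BL15} differs from Algorithm~\ref{algo}, and its intermediate graphs are interpreted there as the metastable dynamics at successive time scales. This interpretation is not part of Theorem~\ref{thm:main}, and we make no such claim about our intermediate systems. Our proof is shorter partly because it never groups the states by time scale.

\appendix

\section{Proofs}\label{sect:proofs}

\begin{proof}[Proof of Observation~\ref{obs:sums}]
If $f_1,\dots,f_k$ are pairwise comparable, some $f_i$ is $\precsim$-greatest, and $f_i\leq f_1+\dots+f_k\precsim f_i$. By Assumption~\ref{assum} this applies to terms in $G$, which gives the first sentence. So it also applies to terms in $R$.
\end{proof}

\begin{proof}[Proof of Observation~\ref{obs:heavy}]
Add up the finitely many bounds $q(u,v)\precsim q(x,y)$. Where all the rates are $0$, every vector is balanced, including the unit mass at $u$.
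\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:elim}]
Let $C$ be given by Observation~\ref{obs:heavy}, and fix a small enough $\e$. If $q(x,y)=0$, both $q$ and $q'$ vanish at $\e$, so $w(u)=w'(u)=1$. Otherwise $s\geq q(x,y)>0$, and the equation $D_x(\mu)=0$ reads
\begin{equation}\label{eq:x}
\mu(x)=\frac1s\sum_{v\in S'}\mu(v)q(v,x).
\end{equation}
Let $\mu$ satisfy~\eqref{eq:x}, let $\mu'$ be its restriction to $S'$, and let $u\in S'$. The term $v=u$ of $D'_u(\mu')$ is zero whatever the value of $q'(u,u)$, so we may substitute~\eqref{eq:elim} in all the terms:
\begin{align*}
D'_u(\mu')
&=s\sum_{v\in S'}\big(\mu(u)q(u,v)-\mu(v)q(v,u)\big)\\
&\qquad+\mu(u)q(u,x)\underbrace{\sum_{v\in S'}q(x,v)}_{=\,s}
\;-\;q(x,u)\underbrace{\sum_{v\in S'}\mu(v)q(v,x)}_{=\,s\mu(x)}
\;=\;s\,D_u(\mu).
\end{align*}
Thus the balanced vectors of $q$ are exactly the balanced vectors of $q'$ extended by~\eqref{eq:x}. Restriction does not increase the mass. Extension multiplies it by at most $1+C$, because $q(v,x)\leq Cq(x,y)\leq Cs$. Hence $w(u)\leq w'(u)\leq(1+C)\,w(u)$.
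\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
By induction on $|S|$. If $S=\{u\}$, then $w(u)=1$. Otherwise choose a heavy arc $(x,y)$ and eliminate $x$. The smaller system has a stable state, which is stable for the original one by Lemma~\ref{lem:elim}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:back}]
We first show that for every arc $(u,v)$,
\begin{equation}\label{eq:spread}
\text{if $u$ is stable and $(u,v)$ is heavy, then $v$ is stable.}
\end{equation}
Let $C$ be given by Observation~\ref{obs:heavy} for $(u,v)$, and let $\e$ be small enough. For balanced $\mu$, the equation $D_v(\mu)=0$ gives
\[
\mu(u)q(u,v)\leq\mu(v)\sum_{t\in S}q(v,t)\leq C\mu(v)q(u,v).
\]
So $w(u)\leq Cw(v)$ if $q(u,v)>0$, and otherwise $w(v)=1$. This proves~\eqref{eq:spread}, and with it the ``if'' direction.

Conversely, let $x$ be stable, and let $B$ be the set of the other stable states. By~\eqref{eq:spread} we have $y\in B$. Let $\mu$ be balanced with mass at most $1$, and add the equations $D_u(\mu)=0$ over $u\in B$. The terms with $v\in B$ cancel, which gives the equality in
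\[
\mu(x)q(x,y)\leq\sum_{u\in B,\,v\notin B}\mu(v)q(v,u)
=\sum_{u\in B,\,v\notin B}\mu(u)q(u,v)
\leq\sum_{u\in B,\,v\notin B}q(u,v).
\]
Maximizing over $\mu$ shows that the last sum is at least $w(x)q(x,y)$. This sum is non-empty and $\liminf w(x)>0$, so Observation~\ref{obs:sums} provides $u\in B$ and $v\notin B$ with $q(x,y)\precsim q(u,v)$. The arc $(u,v)$ is then heavy, and $v$ is stable by~\eqref{eq:spread}. The only stable state outside $B$ is $x$, so $v=x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
Correctness is proved by induction on $|S|$, a lone state being stable. If $|S|\geq2$, the chosen arc $(x,y)$ is heavy, and $Q'=[q']$ by~\eqref{eq:abs}. By the induction hypothesis $B$ is the set of the stable states of $q'$. By Lemma~\ref{lem:elim} these are the stable states of $q$ other than $x$, and by Lemma~\ref{lem:back} the algorithm adds $x$ exactly when $x$ is stable.

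There is one call on $k$ states for each $k=n,\dots,1$. Apart from its recursive call, it takes $O(k^2)$ steps, so the total is $O(n^3)$.
\end{proof}

\end{document}
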